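\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Hom}{\mathrm{Hom}}
\DeclareMathOperator{\Char}{ch}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{i}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\O{\mathcal O}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[BGG categories over any field]{The special Verma module and reciprocity in BGG categories over any field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the BGG category of the divided power quantum group attached to a simple Lie algebra, a field $K$ and a parameter $q\in K^\times$. For roots of unity in positive characteristic, Andersen proved that the Verma module with highest weight $-\rho$ is simple, projective and injective, that the antidominant simple modules have projective covers which are tilting modules, and that these obey a reciprocity law. We give a short proof which works for all $K$ and $q$ and uses no Frobenius kernels, Steinberg modules or linkage principle. It rests on a commutation rule for singular vectors and on a Weyl group symmetry of multiplicities. We also prove Steinberg's tensor product theorem in this category without Curtis' theorem.
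\end{abstract}

\maketitle

\section{Introduction}

The category $\O$ of Bernstein, Gelfand and Gelfand \cite{BGG} has analogues in characteristic $p>0$, for the hyperalgebra of a simple Lie algebra and for its quantum group at a root of unity. Verma modules for hyperalgebras go back at least to Haboush \cite{Ha}, and the basic theory of both categories is laid out by Andersen in \cite{An1}. Later work building on it includes \cite{An2}, \cite{Fi1} and \cite{Zh}.

We are concerned with the structure theorem which occupies Sections 6--8 of \cite{An1}. It has three parts. First, the special Verma module $\Delta(-\rho)$ is simple, projective and injective. Second, whenever $\lambda+\rho$ is dominant there is a unique indecomposable module $T^\infty(\lambda)$ with highest weight $\lambda$ having finite filtrations by Verma modules and by dual Verma modules, and it is the projective cover and injective envelope of $L(w_0\cdot\lambda)$. Third, $\Delta(\mu)$ occurs in $T^\infty(\lambda)$ as often as $L(w_0\cdot\lambda)$ occurs in $\Delta(\mu)$. A footnote in \cite{An1} records that much of this had been obtained in Dixon's thesis \cite{Di}, which we have not seen.

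The proof in \cite{An1} factors $\Delta(-\rho)$ as a Steinberg module tensored with a Frobenius twist. It needs Curtis' theorem, the tensor product theorem, the simplicity of Steinberg modules (obtained from the strong linkage principle), their projectivity over Frobenius kernels and small quantum groups, and the socles of baby Verma modules. The quantum case of the first part is deduced from the modular case. For hyperalgebras the simplicity of $\Delta(-\rho)$ can also be read off from Jantzen's determinant formula \cite{Ja77}.

Our proof uses none of these results. Its inputs, listed in Section 2, are the PBW basis, the rank one commutation formula, the tensor identity and the finite dimensionality of Weyl modules. There are two main steps. The multiplicity of an antidominant simple module in $\Delta(\mu)$ depends only on the dot orbit of $\mu$, so $L(-\rho)$ occurs in no Verma module except its own (Section 4). Next, if $yv_{-\rho}$ is a singular vector, then $y$ commutes with the operators that carry the lowest weight vector of a Weyl module up to the highest one. Since $y$ kills the former it kills the latter, and this forces $y=0$ (Section 5). This second argument appears to be new. The structure theorem then follows by the usual arguments with projective modules (Theorems \ref{simple}, \ref{projective} and \ref{main}). One proof covers every field and every non-zero $q$, including $q=1$ and roots of unity of even order.

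Section 3 contains a direct proof of the other principal result of \cite{An1}, Steinberg's tensor product theorem for arbitrary highest weights. We use it only to rewrite the reciprocity law in the terms of \cite{An1} (Corollary \ref{filtration}). We also prove the two converse statements in characteristic $p$: no other Verma module is simple, and no other simple module has a projective cover (Propositions \ref{length} and \ref{noproj}). Altogether we recover Theorems 3.4, 3.6, 6.1, 6.3--6.5, 7.5, 8.1, 8.3, 8.4, 8.6, 8.8 and 8.9 of \cite{An1}. We neither use nor reprove its Section 4, on filtrations and linkage, or its comparison with finite dimensional tilting modules.

\section{The category $\O$ over a field}

Everything in this section is standard. Unless we say otherwise, $K$ is any field and $q$ is any element of $K^\times$.

\subsection{The quantum group}

Let $\mathfrak g$ be a simple complex Lie algebra with root system $R$, simple roots $\alpha_i$, symmetrizing integers $d_i$, weight lattice $X$ and Weyl group $W$. We write $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$ for $\lambda\in X$. The sets $X^+$, $X^-$ and $X_m$ are defined by $\lambda_i\ge0$, by $\lambda_i<0$, and by $0\le\lambda_i<m$, for all $i$. As usual $\rho_i=1$, $w\cdot\lambda=w(\lambda+\rho)-\rho$, and $w_0$ is the longest element of $W$.

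Let $U_A$ be Lusztig's divided power form of the quantum group over $A=\Z[t,t^{-1}]$, and let $U=U_A\otimes_AK$ with $t\mapsto q$. It is a Hopf algebra with triangular decomposition $U\simeq U^-\otimes U^0\otimes U^+$, see \cite{Lu90}. We put $B=U^0U^+$ and let $I$ be the augmentation ideal of $U^-$. We shall use the following facts.

\emph{Tensor products.} With the comultiplication of \cite[Section 3.1]{Lu93}, weight vectors $a,b$ satisfy
\begin{equation}\label{coprod}
\begin{split}
E_i^{(n)}(a\otimes b)&=E_i^{(n)}a\otimes b+\sum_{k=1}^n q^{*}\,E_i^{(n-k)}a\otimes E_i^{(k)}b,\\
F_i^{(n)}(a\otimes b)&=a\otimes F_i^{(n)}b+\sum_{k=1}^n q^{*}\,F_i^{(k)}a\otimes F_i^{(n-k)}b,
\end{split}
\end{equation}
where each $q^*$ is some power of $q$. For a $U$-module $M$ and a $B$-module $N$, the tensor identity says that the natural map
\begin{equation}\label{tensorid}
U\otimes_B(M\otimes N)\longrightarrow M\otimes(U\otimes_BN)
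\end{equation}
is an isomorphism.

\emph{Commutation.} For $j\ne i$ the elements $E_j^{(k)}$ and $F_i^{(n)}$ commute. If $a$ has weight $\lambda$ and $E_i^{(k)}a=0$ for all $k>0$, then \cite[3.1.9]{Lu93}
\begin{equation}\label{comm}
E_i^{(k)}F_i^{(n)}a=\qb{\lambda_i-n+k}{k}F_i^{(n-k)}a=(-1)^k\qb{n-\lambda_i-1}{k}F_i^{(n-k)}a .
\end{equation}
Here negative divided powers are $0$, and the Gaussian binomial coefficients are evaluated at $q_i=q^{d_i}$. The same holds with $E$ and $F$ interchanged and $\lambda_i$ replaced by $-\lambda_i$. For $c\ge0$ the $q$-binomial theorem reads
\begin{equation}\label{binom}
\sum_{k\ge0}\qb{\pm c}{k}Y^k=\prod_{j=0}^{c-1}\bigl(1+q_i^{c-1-2j}Y\bigr)^{\pm1}.
\end{equation}
Thus $\qb ck=0$ for $0\le c<k$. On the other hand, if $c>0$ then $\qb{-c}k\ne0$ for infinitely many $k$, because the inverse of a non-constant polynomial is not a polynomial.

\emph{PBW bases.} The algebra $U^-$ has a basis of ordered monomials $\prod_{\beta>0}F_\beta^{(n_\beta)}$, where $F_\beta^{(n)}$ has weight $-n\beta$. For any given $i$ the basis can be chosen so that the rightmost factor is a divided power of $F_i$, see \cite[Section 41.1]{Lu93}.

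\subsection{Verma modules, duality and multiplicities}\label{basics}

The elements of $X$ define pairwise distinct characters of $U^0$. The category $\O$ consists of the $U$-modules $M=\bigoplus_{\lambda\in X}M_\lambda$ with finite dimensional weight spaces and with weights in a finite union of sets $\{\lambda\mid\lambda\le\mu\}$. This is the category $\O_q$ of \cite{An1}. For $q=1$ and $\operatorname{char}K=p>0$ it is the category $\bar\O_p$ for the hyperalgebra.

A weight vector is \emph{singular} if it is killed by all $E_i^{(n)}$ with $n>0$. The Verma module $\Delta(\lambda)=U\otimes_B\lambda$ is free over $U^-$ on a singular vector $v_\lambda$, and we use the same symbol for the image of $v_\lambda$ in a quotient. The simple quotient is $L(\lambda)$. Its only singular vectors are the multiples of $v_\lambda$.

The anti-involution $E_i\mapsto q_iK_iF_i$, $F_i\mapsto q_iK_i^{-1}E_i$, $K_i\mapsto K_i$ of \cite[19.1.1]{Lu93} is defined over $A$ and respects the comultiplication. It gives an exact duality $DM=\bigoplus M_\lambda^*$ on $\O$ which preserves characters, simple modules and tensor products. Put $\nabla(\mu)=D\Delta(\mu)$. Homomorphisms $M\to\nabla(\mu)$ correspond to singular vectors of weight $\mu$ in $DM$. Hence restriction to the $\mu$ weight space gives
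\begin{equation}\label{nabla}
\Hom_\O(M,\nabla(\mu))\simeq (M/IM)_\mu^*.
\end{equation}

Given $M\in\O$ and $\lambda\in X$, induction on $\sum_{\mu\ge\lambda}\dim M_\mu$ produces a \emph{local composition series}: a finite filtration in which each quotient is simple or has no weight $\ge\lambda$, cf.\ \cite[Section 3]{DGK}. Let $[M:L(\lambda)]$ be the number of quotients isomorphic to $L(\lambda)$. Then $\Char M=\sum_\lambda[M:L(\lambda)]\Char L(\lambda)$. So $[M:L(\lambda)]$ is additive in $M$ and depends only on $\Char M$. It is non-zero if and only if $L(\lambda)$ is a subquotient of $M$.

\subsection{Weyl modules}

Let $\gamma\in X^+$. Over $\Q(t)$, the quotient of the Verma module by the singular vectors $F_i^{\gamma_i+1}v_\gamma$ is finite dimensional and its set of weights is $W$-stable \cite[5.9]{Ja96}. Take the lattice $U_Av_\gamma$ in this quotient and put $V(\gamma)=U_Av_\gamma\otimes_AK$. This is a finite dimensional quotient of $\Delta(\gamma)$ with the following properties.
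\begin{enumerate}
\item[(W1)] Each weight $\eta$ satisfies $w\eta\le\gamma$ for all $w\in W$. In particular $\eta\ge w_0\gamma$, and $\gamma-n\alpha_i$ can be a weight only if $n\le\gamma_i$.
\item[(W2)] If $\nu=\sum n_i\alpha_i$ with $0\le n_i\le\gamma_i$ for all $i$, then $y\mapsto yv_\gamma$ is injective on $U^-_{-\nu}$.
\item[(W3)] There are weight vectors $x_0=v_\gamma,x_1,\dots,x_s$, the last of weight $w_0\gamma$, such that for each $j\geq 1$ we have $x_{j-1}=E_i^{(n)}x_j$ for some $i$ and $n>0$, where the weight $\eta$ of $x_j$ has $\eta_i=-n$.
\end{enumerate}
Indeed, (W1) is inherited from $\Q(t)$. In (W2) the relations do not affect the weight $\gamma-\nu$, so the map onto that weight space is an isomorphism already over $A$. For (W3), let $x$ have weight $w\gamma$ with $n=(w\gamma)_i>0$. Then $w^{-1}\alpha_i>0$, so $E_i^{(k)}x=0$ for $k>0$ by (W1), and \eqref{comm} gives $x=E_i^{(n)}F_i^{(n)}x$. Starting from $v_\gamma$, pass from $x$ to $F_i^{(n)}x$ until the weight is $w_0\gamma$.

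Since $x_s$ generates $V(\gamma)$, the lowest weight of $L(\gamma)$ is also $w_0\gamma$.

\section{The tensor product theorem}

\subsection{Simple tensor products}

The only property of a Frobenius twist that we need is the spacing of its weights.

\begin{thm}\label{tensor}
Let $m\ge1$, $\lambda\in X_m$ and $\mu\in X$. If all weights of $L(\mu)$ lie in $\mu+m\Z R$, then $L(\lambda)\otimes L(\mu)\simeq L(\lambda+\mu)$.
\end{thm}

\begin{proof}
Let $z=\sum a_j\otimes b_j$ be a non-zero singular vector, where the $a_j$ and $b_j$ are non-zero weight vectors and the $b_j$ are linearly independent. Let $Z$ be the span of the $a_j$. Its weights are congruent to each other modulo $m\Z R$. By \eqref{coprod}, the equation $E_i^{(n)}z=0$ gives $E_i^{(n)}Z\subset\sum_{k<n}E_i^{(k)}Z$ for $n>0$. By induction on $n$ the space $Z$ is $U^+$-stable, and hence it contains $v_\lambda$.

Suppose $Z$ has weights other than $\lambda$, and let $\eta$ be maximal among these. A non-zero vector in $Z_\eta$ is not singular, so $\eta+n\alpha_i=\lambda$ for some $i$ and $n>0$. Then $m$ divides $n$, whereas $n\le\lambda_i<m$ by (W1). This contradiction shows that $z=v_\lambda\otimes b$. By \eqref{coprod} $b$ is singular, so $z$ is a multiple of $v_\lambda\otimes v_\mu$.

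Thus $\lambda+\mu$ is a weight of every non-zero submodule of the tensor product. By self-duality it is a weight of every non-zero quotient. As this weight has multiplicity $1$, the module is simple.
\end{proof}

\subsection{Frobenius twists}\label{frob}

Here we adopt the hypotheses of \cite{An1}: $\operatorname{char}K=p>0$, and $q$ has odd order $\ell\ge1$, prime to $3$ in type $G_2$. Bars denote objects for the hyperalgebra, that is, for $q=1$. Let $m=\ell p^r$ with $r\ge0$. The quantum Frobenius homomorphism (\cite[Section 8]{Lu90}, \cite[1.2]{AW}), followed by $r$ iterations of the ordinary one, maps $U$ onto the hyperalgebra. Pulling back along it gives a functor $M\mapsto M^{[m]}$ which multiplies weights by $m$. By surjectivity $\bar L(\zeta)^{[m]}$ is simple, so Theorem \ref{tensor} applies to it.

\begin{cor}\label{steinberg}
For $\lambda^0\in X_m$ and $\lambda^1\in X$ we have
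\[L(\lambda^0+m\lambda^1)\simeq L(\lambda^0)\otimes\bar L(\lambda^1)^{[m]}.\]
\end{cor}

\begin{rem}
The original theorem is due to Steinberg \cite{St}. Proving it by finding the singular vectors of the tensor product is a known strategy, see \cite[Section 7]{Lu89}, \cite[Section 8]{Ne} and \cite{Fi2}. These proofs first establish a form of Curtis' theorem. We take the inequality $n\le\lambda_i<m$ from Lusztig's proof of that theorem, and apply it directly to $Z$.
\end{rem}

\section{Composition factors of Verma modules}

\subsection{Antidominant composition factors}

\begin{prop}\label{symmetry}
Let $\lambda,\mu\in X$. If $\lambda_i<0$, then
\[[\Delta(\mu):L(\lambda)]=[\Delta(s_i\cdot\mu):L(\lambda)].\]
\end{prop}

\begin{proof}
We may assume $\mu\neq s_i\cdot\mu$ and, interchanging the two if necessary, $\mu_i\ge0$. The coefficient $\qb{\mu_i-n+k}{k}$ vanishes when $n>\mu_i\ge n-k$. So by \eqref{comm} the vectors $F_i^{(n)}v_\mu$ with $n>\mu_i$ span a $B$-submodule of $\Delta(\mu)$. Let $N$ be the $U$-submodule they generate. In a PBW basis ending with $F_i$, it is spanned by the monomials whose last exponent exceeds $\mu_i$. Therefore $\Char N=\Char\Delta(s_i\cdot\mu)$.

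The monomials with last exponent at most $\mu_i$ give a basis of $\Delta(\mu)/N$. Fixing the weight modulo $\Z\alpha_i$ bounds all the other exponents. Hence $\Delta(\mu)/N$ has only finitely many weights in $\lambda+\Z\alpha_i$. But $L(\lambda)$ has infinitely many, since $E_i^{(n)}F_i^{(n)}v_\lambda=\qb{\lambda_i}{n}v_\lambda\ne0$ for infinitely many $n$. So $[\Delta(\mu)/N:L(\lambda)]=0$.
\end{proof}

\begin{cor}\label{mult}
\begin{enumerate}
\item If $\lambda+\rho\in X^+$, then $[\Delta(\lambda):L(w_0\cdot\lambda)]=1$.
\item If $\mu\ne-\rho$, then $[\Delta(\mu):L(-\rho)]=0$.
\end{enumerate}
\end{cor}

\begin{proof}
Both $w_0\cdot\lambda$ and $-\rho$ lie in $X^-$, so the proposition applies for every $i$. In (1) we may therefore replace $\Delta(\lambda)$ by $\Delta(w_0\cdot\lambda)$. If $L(-\rho)$ occurs in $\Delta(\mu)$, it also occurs in $\Delta(w_0\cdot\mu)$. Then $\mu+\rho\ge0$ and $w_0(\mu+\rho)\ge0$, whence $\mu+\rho=0$.
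\end{proof}

\begin{rem}
For complex Lie algebras the proof of Proposition \ref{symmetry} is the familiar argument with the parabolic Verma module $\Delta(\mu)/\Delta(s_i\cdot\mu)$, cf.\ \cite[Chapter 9]{Hu}. In our setting $N$ need not be a Verma module, but only its character matters. A related symmetry for baby Verma modules is found in \cite[Chapter II.9]{RAG}.
\end{rem}

\subsection{Infinite length}\label{infinite}

This subsection serves only for the two converse statements. Assume that $\operatorname{char}K=p>0$ and that $q$ is a root of unity. Fix $i$, let $e$ be the order of $q_i^2$, and let $m=ep^r$. For $c=m$ the product in \eqref{binom} has the form $(1+aY^e)^{\pm p^r}$ with $a\in K$, which is a power series in $Y^m$. Hence $\qb{\pm m}{k}=0$ for $0<k<m$, and \eqref{comm} shows that
\begin{equation}\label{sing}
F_i^{(n)}v_\mu\in\Delta(\mu)\text{ is singular if }0<n<m\text{ and }n=\mu_i+1\pm m.
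\end{equation}

\begin{prop}\label{length}
Under these assumptions $\Delta(\mu)$ has infinite length for all $\mu\ne-\rho$.
\end{prop}

\begin{proof}
Choose $i$ with $\mu_i\ne-1$. If $\mu_i<-1$, then \eqref{sing} gives a composition factor $L(\mu-(\mu_i+1+m)\alpha_i)$ for every large $r$. By Proposition \ref{symmetry} these factors also occur in $\Delta(s_i\cdot\mu)$, which settles the other case.
\end{proof}

\section{The Verma module with highest weight $-\rho$}

Let $K$ and $q$ be arbitrary again. We write $S=\Delta(-\rho)$ and $v=v_{-\rho}$.

\subsection{Simplicity}

The next proof uses the realization of $U\otimes_{U^0}\eta$ as the tensor product of a lowest weight and a highest weight Verma module, which we take from \cite[Section 23.3]{Lu93}.

\begin{lem}\label{key}
Let $y\in U^-$ be such that $yv\in S$ is singular. Let $a$ be a vector of weight $\eta$ in a $U$-module, and suppose $\eta_i=-n<0$. Then
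\[yE_i^{(n)}a=E_i^{(n)}ya.\]
\end{lem}

\begin{proof}
Let $M=U\otimes_{U^-U^0}(\eta+\rho)$ be the Verma module with \emph{lowest} weight $\eta+\rho$. It is free over $U^+$ on a vector $x$ with $Ix=0$. The vector $x'=E_i^{(n)}x$ also satisfies $Ix'=0$, because \eqref{comm}, with $E$ and $F$ interchanged, gives $F_i^{(k)}x'=\qb{k-1}{k}E_i^{(n-k)}x=0$ for $k>0$.

By \eqref{coprod}, $U^-$ acts on $x\otimes S$ and on $x'\otimes S$ through the second factor alone. Likewise $U^+$ acts on $M\otimes v$ and on $M\otimes yv$ through the first factor alone. So in $M\otimes S$ we have
\[
yE_i^{(n)}(x\otimes v)=y(x'\otimes v)=x'\otimes yv=E_i^{(n)}(x\otimes yv)=E_i^{(n)}y(x\otimes v).
\]
The $B$-module $M\otimes v$ is free over $U^+$ on the vector $x\otimes v$ of weight $\eta$, so it is $B\otimes_{U^0}\eta$. By \eqref{tensorid} we get $M\otimes S\simeq U\otimes_{U^0}\eta$. Hence there is a $U$-homomorphism sending $x\otimes v$ to $a$. Apply it to the displayed equation.
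\end{proof}

\begin{thm}\label{simple}
The module $\Delta(-\rho)$ is simple.
\end{thm}

\begin{proof}
Otherwise it contains a singular vector $yv$ with $0\ne y\in U^-_{-\nu}$ and $\nu>0$. By (W2) we can choose $\gamma\in X^+$ with $yv_\gamma\ne0$ in $V(\gamma)$. Take $x_0=v_\gamma,\dots,x_s$ as in (W3). We have $yx_s=0$ by (W1). If $yx_j=0$, then the lemma gives
\[yx_{j-1}=yE_i^{(n)}x_j=E_i^{(n)}yx_j=0.\]
So $yv_\gamma=0$, a contradiction.
\end{proof}

\subsection{Projectivity}

\begin{thm}\label{projective}
The module $\Delta(-\rho)$ is both injective and projective in $\O$.
\end{thm}

\begin{proof}
Being simple, $S$ is isomorphic to its dual $\nabla(-\rho)$. It therefore suffices to show that every inclusion $S\subset M$ in $\O$ splits. We use induction on $\sum_{\mu>-\rho}\dim M_\mu$.

If this number is $0$, then $(IM)_{-\rho}=0$. By \eqref{nabla} there is a homomorphism $M\to\nabla(-\rho)\simeq S$ sending $v$ to $v$, and this is a splitting.

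Otherwise $M$ has a maximal weight $\mu>-\rho$. A non-zero vector of this weight generates a submodule $N$ which is a quotient of $\Delta(\mu)$. Since $S=L(-\rho)$, Corollary \ref{mult}(2) gives $N\cap S=0$. By induction the inclusion $S\to M/N$ splits, and hence so does $S\to M$.
\end{proof}

\section{Tilting modules and reciprocity}

\subsection{$\Delta$-filtrations}\label{flags}

A \emph{$\Delta$-filtration} is a finite filtration whose quotients are Verma modules. Following \cite{An1}, we call $M$ an \emph{$\infty$-tilting module} if both $M$ and $DM$ have one.

We recall some standard facts, cf.\ \cite[Section 3.7]{Hu}. A module $M\in\O$ has a $\Delta$-filtration if and only if it is free over $U^-$ on finitely many weight vectors. Indeed, in such a free module any non-zero vector of maximal weight is part of a basis, so it generates a Verma module with free quotient. The property passes to direct summands, since finitely generated graded projective $U^-$-modules are free. By \eqref{nabla}, the number of quotients isomorphic to $\Delta(\mu)$ is
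\begin{equation}\label{flag}
(M:\Delta(\mu))=\dim(M/IM)_\mu=\dim\Hom_\O(M,\nabla(\mu)).
\end{equation}
Such a module is finitely generated, so its endomorphism algebra is finite dimensional. Hence the Krull--Schmidt theorem applies to it, and if it is indecomposable then each endomorphism is nilpotent or invertible.

\subsection{Projective covers}

We construct the modules as in \cite[Theorem 7.5]{An1}, and the uniqueness argument is a shortened form of the one given there. The computation of multiplicities is that of \cite{BGG}; see also \cite{Fi1}. Corollary \ref{mult}(1) takes the place of the socles of baby Verma modules.

\begin{thm}\label{main}
Let $\lambda\in X^+-\rho$.
\begin{enumerate}
\item Up to isomorphism there is exactly one indecomposable $\infty$-tilting module $T^\infty(\lambda)$ with highest weight $\lambda$. It is self-dual, it contains $\Delta(\lambda)$, and $\dim T^\infty(\lambda)_\lambda=1$.
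\item $T^\infty(\lambda)$ is the projective cover and the injective envelope of $L(w_0\cdot\lambda)$.
\item For all $\mu\in X$ we have $(T^\infty(\lambda):\Delta(\mu))=[\Delta(\mu):L(w_0\cdot\lambda)]$.
\end{enumerate}
\end{thm}

Note that $w_0\cdot\lambda$ runs through all of $X^-$.

\begin{proof}
Put $L=L(w_0\cdot\lambda)$ and $Q=L(\lambda+\rho)\otimes S$. The highest weight of $Q$ is $\lambda$, with multiplicity $1$. By Theorem \ref{simple}, $Q$ is self-dual. It is projective by Theorem \ref{projective}, because tensoring with a finite dimensional module has an exact right adjoint on $\O$. By \eqref{tensorid} it has a $\Delta$-filtration, and the lowest weight $w_0(\lambda+\rho)$ of $L(\lambda+\rho)$ gives a surjection $Q\to\Delta(w_0\cdot\lambda)$.

Decompose $Q$ into indecomposable summands. One of them, say $P$, admits a surjection $\pi:P\to L$. If $N\subset P$ is a submodule with $\pi(N)\ne0$, then projectivity gives $f:P\to N$ with $\pi f=\pi$. As an endomorphism of $P$ the map $f$ is not nilpotent, so it is invertible and $N=P$. Thus $\ker\pi$ contains every proper submodule, and $P$ is the projective cover of $L$. In particular $\Hom_\O(P,M)=0$ unless $L$ is a subquotient of $M$, and $\Hom_\O(P,L)=K$. A local composition series now gives $\dim\Hom_\O(P,M)=[M:L]$ for all $M\in\O$. By \eqref{flag} we obtain
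\[(P:\Delta(\mu))=[\nabla(\mu):L]=[\Delta(\mu):L].\]

For $\mu=\lambda$ this number is $1$ by Corollary \ref{mult}(1). So $P$ is the unique summand in our decomposition which has $\lambda$ as a weight. Since $DQ\simeq Q$, the Krull--Schmidt theorem gives $DP\simeq P$. Therefore $P$ is $\infty$-tilting and is the injective envelope of $L$. A non-zero $x\in P_\lambda$ generates a copy of $\Delta(\lambda)$ by Section \ref{flags}.

It remains to prove uniqueness. Let $T$ be an indecomposable $\infty$-tilting module with highest weight $\lambda$. Then $DT$ contains $\Delta(\lambda)$, so $T$ maps onto $\nabla(\lambda)$. By \eqref{nabla} there is a map $P\to\nabla(\lambda)$ which is non-zero on $x$. Lift it to $\phi:P\to T$. Then $\phi$ restricts to an isomorphism between the Verma modules $Ux$ and $U\phi(x)$. As $P$ is injective, the inverse extends to $\psi:T\to P$. The endomorphism $\psi\phi$ fixes $x$, so it is invertible. Hence $P$ is a summand of $T$, and $T\simeq P$.
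\end{proof}

\subsection{Roots of unity in characteristic $p$}

In \cite{An1} the right hand side of the reciprocity law is expressed through a filtration. Take the hypotheses of Section \ref{frob}, with $m=\ell p^r$. For $\eta=\eta^0+m\eta^1$ with $\eta^0\in X_m$ and $\eta^1\in X$, put
\[\Delta^m(\eta)=L(\eta^0)\otimes\bar\Delta(\eta^1)^{[m]}.\]
For $\ell=1$, the finite filtrations with quotients of this form are the $(p^r,\Delta)$-filtrations of \cite{An1}. For $\ell>1$ they are the $(\ell,p^r,\Delta)$-filtrations, as one sees by factoring $L(\eta^0)$ with the case $r=0$ of Corollary \ref{steinberg}.

\begin{cor}\label{filtration}
Let $\lambda,\mu\in X$ with $\lambda+\rho\in X_m$. In any such filtration of $\Delta(\mu)$, and hence in the dual filtration of $\nabla(\mu)$, the number of quotients isomorphic to $L(w_0\cdot\lambda)$ is $(T^\infty(\lambda):\Delta(\mu))$.
\end{cor}

\begin{proof}
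We have $w_0\cdot\lambda=\kappa-m\rho$ with $\kappa=w_0(\lambda+\rho)+(m-1)\rho\in X_m$. So $\Delta^m(w_0\cdot\lambda)\simeq L(w_0\cdot\lambda)$ by Corollary \ref{steinberg} and Theorem \ref{simple}. For arbitrary $\eta$, Corollary \ref{steinberg} gives
\[\Char\Delta^m(\eta)=\sum_{\zeta\in X}[\bar\Delta(\eta^1):\bar L(\zeta)]\,\Char L(\eta^0+m\zeta).\]
By Corollary \ref{mult}(2) for $q=1$, the module $L(\kappa-m\rho)$ occurs here only if $\eta^0=\kappa$ and $\eta^1=-\rho$. The number in question is therefore $[\Delta(\mu):L(w_0\cdot\lambda)]$, and Theorem \ref{main}(3) applies.
\end{proof}

Finally, in characteristic $p$ Theorem \ref{main} accounts for all projective covers of simple modules.

\begin{prop}\label{noproj}
Suppose that $\operatorname{char}K=p>0$ and that $q$ is a root of unity. If $\lambda\notin X^-$, then $L(\lambda)$ is neither a quotient of a projective module nor a submodule of an injective module in $\O$.
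\end{prop}

\begin{proof}
By duality it suffices to consider a projective module $P$ mapping onto $L(\lambda)$. Choose $i$ with $\lambda_i\ge0$, and take $m=ep^r>\lambda_i+1$ as in Section \ref{infinite}. Put $n=m-\lambda_i-1$ and $\mu=\lambda+n\alpha_i$. Then $0<n<m$ and $n=\mu_i+1-m$. By \eqref{sing}, $L(\lambda)$ is a subquotient of $\Delta(\mu)$, and hence of $\nabla(\mu)$. Projectivity gives a non-zero map $P\to\nabla(\mu)$, so $P_\mu\ne0$ by \eqref{nabla}. Letting $r$ grow, we find infinitely many weights of $P$ above $\lambda$, which is impossible in $\O$.
\end{proof}

\end{document}
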